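# The extremal words of morphic sequences

Claude

*Autonomous unpublished manuscript*

## Abstract

The orbit closure of an infinite word has a lexicographically least element, and more generally a least and a greatest element with any given prefix. Currie, Rampersad, Saari and Zamboni asked whether these extremal words are morphic whenever the original word is. We show that they need not be: a counterexample is a binary image of a fixed point of a 5-uniform morphism on four letters. On the other hand, they are morphic for every *pure* morphic word, over any alphabet, and also for the signed orders of kneading theory. It follows that one can decide whether a pure morphic word is an infinite Lyndon word. For morphic words, that question is at least as hard as the Positivity Problem for linear recurrences.

## 1. Introduction

Let $X(y)$ denote the orbit closure of an infinite word $y$ over a finite alphabet. This is the set of infinite words all of whose finite factors occur in $y$, or equivalently the closure of $\{y,\sigma y,\sigma^2y,\dots\}$, where $\sigma$ is the shift. Write $[w]$ for the set of infinite words beginning with $w$. Once the letters are ordered, each nonempty set $X(y)\cap[w]$ has a least and a greatest element. These are the *extremal words* of $y$. For example, if $y=01001010\cdots$ is the Fibonacci word, the least and greatest elements of $X(y)$ are $0y$ and $1y$.

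A morphism $f:A^*\to A^*$ is *prolongable* on a letter $a$ if $f(a)$ begins with $a$ and $|f^n(a)|\to\infty$. The limit $x=f^\omega(a)$ of the words $f^n(a)$ is then called *pure morphic*. An infinite word $g(x)$, where $g:A^*\to B^*$ is any morphism, is called *morphic*. One gets the same class by allowing only letter-to-letter $g$ (see [2, Ch. 7]).

Extremal words also arise in one-dimensional dynamics, as the itineraries of the endpoints of an orbit closure, and there it is natural to allow more general orders [10]. Give each letter $b\in B$ a sign $s(b)=\pm1$, and extend $s$ multiplicatively to $B^*$. The *fork* of two distinct infinite words $u,v$ is the triple $(p,b,b')$ with $u=pb\cdots$, $v=pb'\cdots$ and $b\ne b'$. The *signed order* is defined by
$$u\prec v\iff \big(s(p)=1\text{ and }b<b'\big)\ \text{ or }\ \big(s(p)=-1\text{ and }b>b'\big).$$
The case $s\equiv1$ is the lexicographic order. The case $s(0)=1$, $s(1)=-1$ orders the itineraries of the tent map, and $s\equiv-1$ orders continued fractions. Extremal words are defined for each of these orders in the same way.

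Allouche, Rampersad and Shallit [1] proved that the lexicographically least word in the orbit closure of a $k$-automatic word is again $k$-automatic. Currie, Rampersad, Saari and Zamboni [4] then asked whether the extremal words of a morphic word are always morphic. They considered the lexicographic order and prefixes $w$ of length one, and obtained a positive answer in three cases:

- primitive morphic words;
- binary pure morphic words;
- words $g(f^\omega(a))$ for which both $f$ and $g$ satisfy a prefix condition on $X(f^\omega(a))$.

Their prefix condition implies that $f$ and $g$ are non-erasing and injective on that orbit closure. The general question was left open, even for pure morphic words on three letters.

In this paper we settle the question for both classes of words. For pure morphic words the answer is yes. More generally, let $x=f^\omega(a)$, with no condition on $f$, and let $g$ be non-erasing and injective on $X(x)$. We will find (Theorem 6) that every extremal word of $g(x)$, for every signed order, has the form
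$$p\;g\big(r\,f^m(r)\,f^{2m}(r)\cdots\big)\tag{1}$$
with $p,r$ finite and $m\ge1$. Such a word is morphic: adjoin a new letter $*$, let $f^m$ send it to $*r$, and let $g$ send it to $p$.

For morphic words in general the answer is no. Take
$$\begin{aligned}f&:\ c\mapsto c\,d_1c\,d_2c,\quad d_1\mapsto d_1d_2^4,\quad d_2\mapsto d_2d_3^4,\quad d_3\mapsto d_3d_1^4,\\ g&:\ c\mapsto0,\quad d_1\mapsto1,\quad d_2\mapsto11,\quad d_3\mapsto111.\end{aligned}\tag{2}$$
Then the lexicographically least word in the orbit closure of $g(f^\omega(c))$ is not morphic (Theorem 9). Here $f$ is uniform, so $f^\omega(c)$ is 5-automatic, and (2) differs from the setting of [1] only in that $g$ is not uniform.

Both results concern the orders obtained by pulling $\prec$ back through $g,gf,gf^2,\dots$. Under the prefix condition of [4] these are all lexicographic orders, so there are finitely many and the pigeonhole principle applies. In general there are infinitely many. When $g$ is injective we show that they still compare any given pair of words in an eventually periodic way, and that this is enough. In (2) the comparison is governed instead by an irrational rotation. Section 3 gives the consequences for decidability.

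## 2. The extremal words

We begin with the positive result. The counterexample, which starts after Theorem 6, can be read independently.

Fix $x=f^\omega(a)$, a non-erasing morphism $g$ which is injective on $X(x)$, and a signed order $\prec$. Note that prefixing a fixed word $p$ preserves $\prec$ if $s(p)=1$ and reverses it otherwise.

Given an endomorphism $h$, call a letter $c$ *bounded* if the lengths $|h^n(c)|$ are bounded, and *growing* otherwise. The image of a bounded letter contains only bounded letters. The image of a growing letter contains a growing letter, and we write
$$h(c)=\lambda_c\,F(c)\cdots,$$
where $F(c)$ is the first one. Our first step is to replace $f$ by a better morphism, using the simplification technique of Ehrenfeucht and Rozenberg [8].

**Lemma 1.** *There are an alphabet $C$, a pure morphic word $x'=h^\omega(e)$ containing every letter of $C$, and a morphism $\alpha:C^*\to A^*$, such that $\alpha(x')=x$, $\alpha h=f^m\alpha$ for some $m\geq1$, and:*

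(i) *$h$ and $\alpha$ are non-erasing, and injective on the set $C^\omega$ of all infinite words;*

(ii) *$h$ fixes every bounded letter, and $|h(c)|\ge2$ for every growing letter $c$;*

(iii) *$F\circ F=F$;*

(iv) *$s(g\alpha h(c))=s(g\alpha(c))$ for every $c\in C$.*

*All of this remains true when $h$ is replaced by a power.*

**Proof.** Call a morphism *elementary* if it does not factor through an alphabet smaller than its domain alphabet. An elementary morphism $\varphi$ is clearly non-erasing. It is also injective on infinite words [8], and we recall why.

Take a counterexample with $\sum_c|\varphi(c)|$ least. Then $\varphi(u)=\varphi(v)$ for some $u,v$ beginning with different letters $b,c$, and we may suppose that $\varphi(b)$ is a prefix of $\varphi(c)$. So $\varphi=\varphi'\nu$, where $\nu$ sends $c$ to $bc$ and fixes the other letters. Since $\nu$ is injective on infinite words, $\varphi'$ is a smaller elementary counterexample, which is impossible.

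If $f$ is not elementary, write $f=\alpha\psi$ through an alphabet which is as small as possible. Then $\alpha$ is elementary. Put $h=\psi\alpha$ and $x'=\psi(x)$, so that $\alpha h=f\alpha$, $\alpha(x')=x$ and $h(x')=x'$. If $e$ is the first letter of $x'$, then $\alpha(e)$ begins with $a$, so the words $\alpha h^n(e)=f^n\alpha(e)$ have unbounded length. Hence $x'=h^\omega(e)$. Repeat this until $h$ is elementary, and discard the letters not occurring in $x'$. This gives (i).

By (i), $h$ is injective on finite words too. For a bounded letter $c$ we have $h^i(c)=h^j(c)$ for some $i<j$, and so $h^{j-i}(c)=c$. The map $F$ belonging to $h^m$ is $F^m$. The function $s\circ g\alpha h^n$ on $C$ determines $s\circ g\alpha h^{n+1}$, so these functions are eventually periodic in $n$. Thus (ii)–(iv) hold once we replace $h$ by $h^m$ and $\alpha$ by $\alpha h^m$, for a sufficiently large and divisible $m$. The last assertion is clear. ∎

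Put $X=X(x')$ and $\phi=g\alpha$. Then $\phi(x')=g(x)$, and $\phi$ is non-erasing and injective on $X$. Since $h(X)\subseteq X$, we get total orders $\prec_0,\prec_1,\dots$ on $X$ by setting
$$u\prec_nv\iff\phi h^n(u)\prec\phi h^n(v).$$
We refer to $n$ as the *time*.

**Definition.** *A word is* special *if it has the form $p\,r\,h^m(r)\,h^{2m}(r)\cdots$, where $p,r$ are finite, $r$ is nonempty and $m\ge1$.*

The class of special words is closed under $h$, under $\sigma$, and under adding a finite prefix.

**Lemma 2.** (a) *A word of $X$ with only finitely many growing letters is ultimately periodic.*

(b) *If $t_0,t_1,\ldots\in X$ satisfy $t_i=h(t_{i+1})$ for all $i$, then the $t_i$ are all equal, and they are special.*

**Proof.** It is shown in [4, §2], using [3, Prop. 4.7.62], that a word of bounded letters in the orbit closure of a pure morphic word is ultimately periodic. Applied to a suffix, this gives (a).

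In (b), if $t_0$ has no growing letter then neither has any $t_i$, and the claim follows from (ii) and (a). Otherwise write $t_i=q_ie_i\cdots$, where $e_i$ is the first growing letter. Then $e_i=F(e_{i+1})$ for all $i$, so by (iii) all the $e_i$ equal one letter $e$. Now $q_i=q_{i+1}\lambda_e$ for all $i$, so $\lambda_e$ is empty and all the $q_i$ equal one word $q$. Thus $h(e)=er$ with $r$ nonempty, and every $t_i$ equals $q\,e\,r\,h(r)\,h^2(r)\cdots$. ∎

We next compare two words at all times. The bounded letters are what make this delicate. For example, let $h(b)=b$, $h(d)=bd$ and $h(d')=bbd'$, and order the letters so that $d,d'<b$. The iterates of $d'\cdots$ and $b^id\cdots$ begin with $b^{2n}d'$ and $b^{i+n}d$. The first is lexicographically smaller for $n<i$ and larger for $n>i$. So we cannot expect the orders themselves to repeat.

**Proposition 3.** *There is an integer $P\ge1$ such that the following hold for all distinct $u,v\in X$.*

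(a) *For large $n$, whether $u\prec_nv$ depends only on $n$ modulo $P$.*

(b) *Suppose that $v$ has infinitely many growing letters, or that $u$ has none. Then for every $v'\in X$ close enough to $v$, and for all $n\ge0$ simultaneously, the pairs $(\phi h^nu,\phi h^nv')$ and $(\phi h^nu,\phi h^nv)$ have the same fork.*

**Proof.** By injectivity and compactness there is a $D\ge1$ with the following property. If two words of $X$ begin with different letters, then their images under $h$ differ within the first $D$ letters, and so do their images under $\phi$.

Write $h^n(u)=p_nu_n$ and $h^n(v)=p_nv_n$, where $p_n$ is the longest common prefix. Then
$$h(u_n)=d_nu_{n+1},\qquad h(v_n)=d_nv_{n+1},\qquad p_{n+1}=h(p_n)\,d_n,$$
where $|d_n|<D$. Let $W_n$ be the pair consisting of the first $D$ letters of $u_n$ and of $v_n$.

The pair $W_n$ determines $d_n$ and the fork of $(\phi u_n,\phi v_n)$. Hence $p_0,W_0,W_1,\dots$ determine all the forks in (b). Moreover $s(\phi p_{n+1})=s(\phi p_n)\,s(\phi d_n)$ by (iv). So for (a) it suffices to show that $(W_n)$ is eventually periodic, with a period bounded independently of $u,v$. For (b) it suffices to show that the sequence $(W_n)$ is unchanged when $v$ is replaced by $v'$.

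Call step $n$ *quiet* if $d_n$ contains no growing letter. This is certainly so if $u_n$ or $v_n$ begins with $D$ bounded letters.

**Case i.** No step is quiet.

Let the *head* of an infinite word be its shortest prefix which either has length $2D^2$ or ends in $2D$ consecutive bounded letters. Let $U$ be the head of $u_n$. We claim that the word $d_n^{-1}h(U)$, obtained by deleting $d_n$ from the front of $h(U)$, contains the head of $u_{n+1}$ as a prefix.

If $U$ does not end in $2D$ bounded letters, then it has length $2D^2$ and contains at least $D$ growing letters. By (ii), $d_n^{-1}h(U)$ then has length at least $2D^2$, and the claim follows. If $U$ does end in $2D$ bounded letters, then so does $h(U)$. The prefix $d_n$ cannot reach into them, since otherwise $u_{n+1}$ would begin with $D$ bounded letters and step $n+1$ would be quiet. So the claim follows again. The same holds for $v_n$.

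The pair of heads at time $n$ contains $W_n$, and so it determines the pair of heads at time $n+1$. There are boundedly many such pairs, which gives (a). By induction on $n$, any pair of words with the same heads as $(u,v)$ at time 0 has the same heads at all times, which gives (b).

**Case ii.** Some step $j$ is quiet.

If $u_{j+1}$ has no growing letter, it is fixed by $h$. Otherwise its first growing letter $e$ is the first growing letter of $h(u_j)$, so $F(e)=e$. Write $u_{j+1}=q\,e\,U_0$ and $h(e)=\lambda e\rho$, where $q$ and $\lambda$ consist of bounded letters. Then
$$h^m(u_{j+1})=q\,\lambda^m\,e\,U_m,\qquad U_{m+1}=\rho\,h(U_m).\tag{3}$$
In particular, the first $D$ letters of $U_m$ determine those of $U_{m+1}$. Likewise either $v_{j+1}$ has no growing letter, or $h^m(v_{j+1})=q'\lambda'^me'V_m$.

The words $q\lambda^me$ and $q'\lambda'^me'$ are never equal. Indeed, equality would force $e=e'$, hence $\lambda=\lambda'$ and $q=q'$, whereas $u_{j+1}$ and $v_{j+1}$ begin differently. So in all cases the common prefix of $h^m(u_{j+1})$ and $h^m(v_{j+1})$ consists of bounded letters. Its length $\ell_m$ satisfies $\ell_{m+1}=\ell_m+|d_{j+1+m}|$.

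If $\ell_m$ is eventually constant, then $d_n$ is eventually empty. From then on $W_{n+1}$ is obtained from $W_n$ by applying $h$ and truncating, and (a) follows.

Suppose instead that $\ell_m\to\infty$. Then the initial runs of bounded letters of the two words converge to the same infinite word, and the first difference is at the earlier of the two first growing letters. For large $m$ this letter always belongs to the same word, say the first, so that $u_{j+1+m}=eU_m$. There are two possibilities for the second word.

- If $v_{j+1}$ has a growing letter and $|\lambda'|=|\lambda|$, then $v_{j+1+m}=q''e'V_m$, where $q''$ is a fixed prefix of $\lambda^\omega$.
- Otherwise, $v_{j+1+m}$ begins with the first $D$ letters of $\lambda^\omega$ for all large $m$.

Either way, (a) follows from (3).

Finally we prove (b) in this case. With $u$ fixed, the pairs $W_0,\dots,W_j$ and any given prefix of $v_{j+1}$ depend only on a finite prefix of $v$. If $v_{j+1}$ has a growing letter, then the first difference never occurs later than $e'$. So all later $W_n$ are determined by $u$, $q'e'$ and the first $D$ letters of $V_0$. If $v_{j+1}$ has no growing letter, then by hypothesis $u$ has none either. Then $W_{j+1}$ consists of bounded letters, and this forces $W_n=W_{j+1}$ for all $n>j$. ∎

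From now on we replace $h$ by $h^P$. Thus, for each pair $u,v$, whether $u\prec_nv$ is independent of $n$ for large $n$.

Fix $K\ge1$. Say that $z\in X$ is *extremal at time $n$* if it is least or greatest, under $\prec_n$, among the words of $X$ with the same first $K$ letters. Proposition 3(b) leaves out some words with finitely many growing letters, and the next lemma deals with them.

**Lemma 4.** *Let $t\in X$ have only finitely many growing letters. Then $t$ is not the limit of a sequence of words $z_j\ne t$ each of which is extremal at some time.*

**Proof.** By Lemma 2(a), $t=w\lambda^\omega$, where $|w|\ge K$ and $\lambda$ is a nonempty word of bounded letters. Squaring $\lambda$ if necessary, we may take $s(\phi\lambda)=1$.

Suppose such $z_j$ exist. For large $j$ write $z_j=w\lambda^{i_j}v_j$, where $v_j$ does not begin with $\lambda$. Passing to a subsequence, we may assume that the $i_j$ increase strictly and that the $v_j$ converge, necessarily to a word other than $\lambda^\omega$. By Proposition 3(b) with $u=\lambda^\omega$, we may also assume that at each time $n$ the fork of $(\phi h^n\lambda^\omega,\phi h^nv_j)$ is independent of $j$.

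Let $n$ be a time at which $z_2$ is extremal, and let $(p,b,b')$ be this fork. Then $\phi h^n(t)$ begins with $\phi h^n(w)\,\phi(\lambda)^i\,p\,b$ for every $i$, while $\phi h^n(z_j)$ begins with $\phi h^n(w)\,\phi(\lambda)^{i_j}\,p\,b'$. Since $i_1<i_2$, the images of the pairs $(t,z_2)$ and $(z_2,z_1)$ both fork with the letters $b,b'$, after prefixes of the same sign. So $z_2$ lies strictly between $t$ and $z_1$ under $\prec_n$. All three words lie in $X\cap[w]$, which contradicts the extremality of $z_2$. ∎

A *type* is a pair $\theta=(w,\pm)$, where $w$ is a factor of $x'$ of length $K$. Let $E_n(w,-)$ and $E_n(w,+)$ be the least and greatest elements of $X\cap[w]$ under $\prec_n$.

Extremal words at consecutive times are related by desubstitution, as in [4, §3]. Every $z\in X$ can be written as $\sigma^kh(z')$, where $z'\in X$ and $k$ is less than the length of the image of the first letter of $z'$. This is because the words of that form make up a closed set containing all shifts of $x'$.

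Let $w,w'$ be the prefixes of length $K$ of $z,z'$. The map $\sigma^kh$ sends $X\cap[w']$ into $X\cap[w]$. It is increasing or decreasing from $\prec_{n+1}$ to $\prec_n$, according to the sign of the deleted prefix. So if $z$ is extremal at time $n$, then $z'$ is extremal at time $n+1$. For every $n$ and $\theta$ we may therefore choose $k$ and $\theta'$ with
$$E_n(\theta)=\sigma^kh\big(E_{n+1}(\theta')\big).\tag{4}$$
Call $(\theta,k,\theta')$ the *edge* leaving $\theta$ at time $n$. There are only finitely many possible edges.

**Proposition 5.** *For each type $\theta$, the sequence $E_n(\theta)$ is eventually constant, and all of its terms are special.*

**Proof.** We first show that the sequence converges. By symmetry take $\theta=(w,-)$. Suppose there are two limit points $u\ne v$, named so that $u\prec_nv$ for all large $n$. If $v$ has finitely many growing letters, then $E_n(\theta)=v$ for infinitely many $n$, by Lemma 4. If $v$ has infinitely many, then Proposition 3(b) applies to the terms close to $v$. In both cases $u\prec_nE_n(\theta)$ for some $n$, which is absurd because $u\in X\cap[w]$. So $E_n(\theta)$ has a limit $E(\theta)$.

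If an edge $(\theta,k,\theta')$ occurs at infinitely many times, then (4) gives
$$E(\theta)=\sigma^kh\big(E(\theta')\big).\tag{5}$$
Choose $N$ so that only such edges occur from time $N$ on. We claim that $E_n(\theta)=E(\theta)$ for $n\ge N$.

Starting from $\theta_0=\theta$ at time $n$, follow the edges $(\theta_i,k_i,\theta_{i+1})$ at the times $n+i$. Let $w_i$ be the word of the type $\theta_i$, and write
$$E_{n+i}(\theta_i)=w_it_i,\qquad E(\theta_i)=w_i\hat t_i,\qquad \sigma^{k_i}h(w_{i+1})=w_ir_i .$$
By (4) and (5),
$$t_i=r_i\,h(t_{i+1}),\qquad \hat t_i=r_i\,h(\hat t_{i+1}).\tag{6}$$
If infinitely many $r_i$ are nonempty, then $t_0$ and $\hat t_0$ both equal $r_0\,h(r_1)\,h^2(r_2)\cdots$.

Otherwise Lemma 2(b) shows that $t_i=t$ and $\hat t_i=\hat t$ are constant for large $i$. There are finitely many types, and each sequence $E_n(\theta)$ converges, so $w_it$ and $w_i\hat t$ have arbitrarily long common prefixes. Hence $t=\hat t$, and (6) gives $t_0=\hat t_0$. This proves the claim.

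It remains to see that the words are special. For each $\theta$ choose one edge leaving it for which (5) holds. Following these edges we eventually enter a cycle, of length $m$ say. If $\theta^*=(w,\pm)$ is on this cycle and $E(\theta^*)=wt$, then $t=r\,h^m(t)$ for some finite word $r$. If $r$ is nonempty, then $t=r\,h^m(r)\,h^{2m}(r)\cdots$. If $r$ is empty, then $t$ is special by Lemma 2(b), applied to $h^m$. By (5) every $E(\theta)$ is special, and then by (4) so is every $E_n(\theta)$. ∎

**Theorem 6.** *Let $x=f^\omega(a)$ be a pure morphic word, and let $g$ be non-erasing and injective on $X(x)$. Then every extremal word of $g(x)$, for every signed order, has the form (1) and so is morphic. In particular, all extremal words of a pure morphic word are morphic.*

**Proof.** Let $\ell$ be least or greatest in $X(g(x))\cap[w]$. We may assume that $w$ is nonempty, and we take $K=|w|$. As in the derivation of (4), we have $\ell=\sigma^k\phi(z)$ for some $z\in X$ which is extremal at time 0. By Proposition 5, $z$ is special. Since $\phi=g\alpha$, and $\alpha$ intertwines $h$ with a power of $f$, the word $\ell$ has the form (1). ∎

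For example, the fixed point of $0\mapsto010$, $1\mapsto21$, $2\mapsto211$ is given in [4] as a word for which the prefix condition fails. Theorem 6 shows that its extremal words are morphic nonetheless.

We now turn to the counterexample. For the rest of this section the order is lexicographic, with $0<1$. Let $a_n,b_n$ be positive integers satisfying
$$a_n\ne b_n,\qquad\max(a_n,b_n)<\min(a_{n+1},b_{n+1})\qquad(n\ge0).\tag{7}$$
Let $y$ be the limit of the words
$$Y_0=0,\qquad Y_{n+1}=Y_n\,1^{a_n}\,Y_n\,1^{b_n}\,Y_n.\tag{8}$$

The runs of 1's in $y$ are best described 3-adically. Suppose that the lowest nonzero digit of a 3-adic integer $\xi\ne0$ is in position $n$. Denote this digit by $d(\xi)$, and put $\gamma(\xi)=a_n$ or $b_n$ according as $d(\xi)=1$ or $2$. Since $Y_n$ has $3^n$ zeros, induction on (8) gives
$$y=0\,1^{\gamma(1)}\,0\,1^{\gamma(2)}\,0\,1^{\gamma(3)}\cdots.$$

**Lemma 7.** *Let $\beta=\sum_{n\ge0}\delta_n3^n$, where $\delta_n=2$ if $a_n<b_n$ and $\delta_n=1$ otherwise. The least element of $X(y)$ is*
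$$\ell=0\,1^{\gamma(-\beta)}\,0\,1^{\gamma(1-\beta)}\,0\,1^{\gamma(2-\beta)}\cdots.$$
*It equals $y$ if and only if $a_n<b_n$ for all $n$.*

**Proof.** As $\beta$ has no zero digit, $i-\beta\ne0$ for all $i\ge0$, so $\ell$ is defined. The shifts of $y$ beginning with 0 are the words $\ell'$ given by the same formula, with $\beta$ replaced by a negative integer $\beta'$. The negative integers are 3-adically dense and $\gamma$ is locally constant away from 0. Hence $\ell\in X(y)$.

Now let $\beta'\ne\beta$, and let $n$ be the first position in which their digits differ. Let $0\le i_n<3^n$ be their common residue modulo $3^n$. For $0\le i<i_n$, the numbers $i-\beta$ and $i-\beta'$ have the same nonzero residue modulo $3^n$, and so the same value of $\gamma$.

The lowest nonzero digit of $i_n-\beta$ is $3-\delta_n$, in position $n$. So $\gamma(i_n-\beta)=\min(a_n,b_n)$. The number $i_n-\beta'$ is also divisible by $3^n$, but has a different digit in position $n$. By (7), $\gamma(i_n-\beta')>\gamma(i_n-\beta)$, and so $\ell\prec\ell'$.

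Thus $\ell\preceq\sigma^ky$ for all $k$, and $\ell$ is least in $X(y)$. Finally, $y$ itself corresponds to $\beta'=-1=\sum2\cdot3^n$, which gives the last statement. ∎

We need two known results.

- The image of a morphic word under a deterministic finite-state transducer is morphic, if it is infinite (Dekking [5]; see also [2, §7.9]).
- A uniformly recurrent morphic word is a letter-to-letter image of a fixed point of a primitive morphism (Durand [7, Thm. 3]).

The proof of the next lemma is a return-word argument of the kind introduced in [6]. Related results for general primitive substitutions are in [9].

**Lemma 8.** *Let $\beta=\sum\delta_n3^n$ with all $\delta_n\in\{1,2\}$, and let $t_\beta$ be the word whose $i$th letter is $d(i-\beta)$, for $i\geq0$. If $t_\beta$ is morphic, then $(\delta_n)$ is eventually periodic.*

**Proof.** Write $\beta=i_k+3^k\beta_k$, where $0\le i_k<3^k$ and $\beta_k=\sum_n\delta_{k+n}3^n$. The word $t_\beta$ is constant on every residue class modulo $3^k$ other than that of $i_k$. Along the class of $i_k$ it reads $t_{\beta_k}$, in which any three consecutive letters include both a 1 and a 2.

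It follows that $t_\beta$ determines every $i_k$, and hence $\beta$. It also follows that two occurrences of a factor of length at least $3^{k+1}$ have positions congruent modulo $3^k$. Finally, each letter of $t_\beta$ repeats with period some power of 3, so $t_\beta$ is uniformly recurrent.

If $t_\beta$ is morphic, we therefore have $t_\beta=\tau(u)$, with $\tau$ letter-to-letter and $u=\psi^\omega(e)$ for a primitive morphism $\psi$. Cut $u$ before each occurrence of $e$. This gives $u=r_1r_2r_3\cdots$, where the blocks $r_j$ come from a finite set $R$. By primitivity there is a constant $M$ with $|\psi^m(r)|\le M|\psi^m(e)|$ for all $r\in R$ and all $m$.

For large $m$, define $k=k(m)$ by $3^{k+1}\le|\psi^m(e)|<3^{k+2}$. In the factorisation
$$t_\beta=\tau\psi^m(r_1)\,\tau\psi^m(r_2)\cdots,$$
every block begins with $\tau\psi^m(e)$. So every block starts at a multiple of $3^k$, and has length $3^k$ times an integer which is at most $9M$. Let $\eta_m(r)$ be the word formed by the letters of $\tau\psi^m(r)$ in positions congruent to $i_k$ modulo $3^k$. Then $|\eta_m(r)|\le9M$ and
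$$t_{\beta_k}=\eta_m(r_1)\,\eta_m(r_2)\cdots.$$

There are only finitely many possible maps $\eta_m$, while $k(m)\to\infty$. So $t_{\beta_k}=t_{\beta_{k'}}$ for some $k<k'$. Then $\beta_k=\beta_{k'}$, which says that $(\delta_n)$ is eventually periodic. ∎

**Theorem 9.** *Let $f$ and $g$ be the morphisms (2). The lexicographically least word in the orbit closure of the morphic word $y=g(f^\omega(c))$ is not morphic.*

**Proof.** Put $L_n(i)=|gf^n(d_i)|$, with $i\in\{1,2,3\}$ and indices read cyclically. Then
$$L_0(i)=i,\qquad L_{n+1}(i)=L_n(i)+4L_n(i+1).$$
The words $Y_n=gf^n(c)$ satisfy (8), with $a_n=L_n(1)$ and $b_n=L_n(2)$. By induction, $5^n\le L_n(i)\le3\cdot5^n$ and $L_n(i)\equiv i\pmod 2$. So $a_n$ is odd, $b_n$ is even, and (7) holds.

The matrix of the recurrence has eigenvalues $5$, $\mu$ and $\bar\mu$, where $\mu=-1+2\sqrt{-3}$. The eigenvector for 5 is constant. Therefore
$$b_n-a_n=\kappa\mu^n+\bar\kappa\bar\mu^n$$
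for some $\kappa\ne0$. Now $\mu/\bar\mu+\bar\mu/\mu=-22/13$ is not an algebraic integer, so $\mu/\bar\mu$ is not a root of unity. Hence $\arg\mu$ is an irrational multiple of $\pi$, and $b_n-a_n$ takes both signs infinitely often along every arithmetic progression. So the digits $\delta_n$ of Lemma 7 are not eventually periodic.

A finite-state transducer can read the least word $\ell$ and output 1 for each odd run of 1's and 2 for each even run. By Lemma 7 its output is $t_\beta$. If $\ell$ were morphic then $t_\beta$ would be too, contradicting Lemma 8. ∎

Explicitly, $(a_n,b_n)=(1,2),(9,14),(65,42),(233,214),(1089,1426),\dots$. Writing $Y=010110$, we have
$$y=Y1^9\,Y1^{14}\,Y1^{65}\cdots,\qquad \ell=Y1^9\,Y1^{14}\,Y1^{42}\cdots.$$
What fails here is Proposition 3(a): the images under $gf^n$ of $d_1c\cdots$ and $d_2c\cdots$ are ordered by the sign of $b_n-a_n$.

## 3. Discussion

An infinite word is a *Lyndon word* if it is lexicographically smaller than all of its proper suffixes. Equivalently, it is least in its orbit closure and is not periodic. Richomme and Séébold [13] characterised the binary morphisms which generate Lyndon words. Proposition 5 leads to a decision procedure for every alphabet.

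**Corollary 10.** *Given $x=f^\omega(a)$ and a signed order, one can decide whether $x$ is the least element of $X(x)$. In particular, one can decide whether $x$ is a Lyndon word.*

**Proof.** If $x$ is not least, then $\sigma^kx\prec x$ for some $k$, and a search will find this. So it is enough to give a checkable certificate for the opposite case.

The construction in Lemma 1 is effective. Here $g$ is the identity, so $\phi=\alpha$ is injective on all of $C^\omega$. The orders $\prec_n$ and the proof of Proposition 3 therefore extend to $C^\omega$, and $D$ can be found by search. We need two observations.

First, equality is decidable for special words, and for shifts of their images under $\alpha$. Two such words can be written as $pR(r)$ and $p'R(r')$, where
$$R(r)=r\,H(r)\,H^2(r)\cdots$$
and $H$ is one and the same power of $h$ (respectively of $f$). After cancelling a prefix, the question is whether $R(r)=pR(r')$.

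Now $R(r)$ is the only infinite word $t$ with $t=rH(t)$. So the question is whether $pr'Z=rH(p)Z$, where $Z=R(H(r'))$. This holds exactly when $pr'=rH(p)$, or when one of these two words is the other followed by a nonempty word $\zeta$ with $Z=\zeta^\omega$. The last condition says that $\zeta^\omega=H(r')H(\zeta^\omega)$, which can be checked.

Second, for distinct special words $u,v$ we can compute the whole eventually periodic sequence of answers to "$u\prec_nv$". Compute the pairs $(u_n,v_n)$ of Proposition 3 until either a quiet step occurs, or a pair of heads recurs with no quiet step up to and including that time. In the second event the heads repeat for ever. In the first we are in Case ii. We can tell whether a special word has a growing letter, and the remaining alternatives there are comparisons of explicit ultimately periodic words.

A *certificate* consists of a power of $h$ (which we again call $h$), an integer $N$, and special words $e_n^\pm(c)\in[c]$ for $c\in C$ and $0\le n\le N$. We put $e_n^\pm=e_N^\pm$ for $n>N$, and require two conditions.

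- For all $n\ge0$, whenever $c$ is the letter in position $k\geq0$ of $h(c')$,
$$e_n^-(c)\ \preceq_n\ \sigma^kh\big(e_{n+1}^\pm(c')\big)\ \preceq_n\ e_n^+(c).$$
- For all $c$ and all $0\le k<|\alpha(c)|$, we have $x\preceq\sigma^k\alpha(e_0^\pm(c))$.

By the two observations, these conditions can be checked. If $x$ is least, then by Proposition 5 the words $E_n(c,\pm)$, for $K=1$, form a certificate.

Conversely, suppose a certificate exists. The maps $\sigma^kh$ in the first condition are monotone on $[c']$. So induction on $j$ shows that, for $0\le k<|h^j(c')|$, the word $\sigma^kh^j(e_{n+j}^\pm(c'))$ lies between $e_n^-(c)$ and $e_n^+(c)$ under $\preceq_n$, where $c$ is its first letter. Take $n=0$, take $c'$ to be the first letter of $x'$, and let $j\to\infty$. We find that each shift of $x'$ lies between $e_0^-(c)$ and $e_0^+(c)$, for its own first letter $c$. The second condition then gives $x\preceq\sigma^kx$ for all $k$.

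For the last statement we must also test periodicity. Ultimate periodicity of a pure morphic word is decidable [12]. When it holds, we find $x=p\zeta^\omega$ by searching for a word of this form which begins with $a$ and is fixed by $f$. ∎

For morphic words the picture is different. The Positivity Problem asks whether all terms of a given integer linear recurrence sequence $(\Delta_n)$ are nonnegative (see [11]). We can reduce it to the Lyndon problem as follows.

Write $\Delta_n=\Delta_n^+-\Delta_n^-$, where both sequences have matrix representations with nonnegative integer entries. To do so, replace each entry $m$ of a representation of $\Delta_n$ by the block $\left(\begin{smallmatrix}m^+&m^-\\m^-&m^+\end{smallmatrix}\right)$ of its positive and negative parts. For a large integer $M$, the sequences
$$a_n=M^{n+1}+2\Delta_n^-,\qquad b_n=M^{n+1}+2\Delta_n^++1$$
satisfy (7). They also have nonnegative representations, so they are the lengths $|gf^n(u)|$ and $|gf^n(v)|$ for suitable $f,g,u,v$ with $g$ taking values in $1^*$. Adjoining a letter $c$ with $f(c)=cucvc$ and $g(c)=0$ presents the word $y$ of (8) as a morphic word. By Lemma 7, *$y$ is a Lyndon word if and only if $\Delta_n\ge0$ for all $n$*.

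Theorem 9 also has a dynamical reading. If $\xi$ is the real number with binary expansion $y$, then $\xi$ has a morphic expansion while the infimum of its orbit under the doubling map does not. The same happens for itineraries of the tent map. Replace every 1 in $y$ by 11. Two words beginning with 0 in the new orbit closure fork after an even number of 1's, so the kneading order agrees with the lexicographic order on them. The least word is therefore $\ell$ with its 1's doubled, and this is not morphic since a transducer recovers $\ell$ from it.

The example (2) relies on two features: $y$ has arbitrarily long periodic factors, and $f$ has an eigenvalue whose argument is an irrational multiple of $\pi$. We do not know whether a counterexample can avoid either one. Nor do we know whether Theorem 6 remains true when $g$ is assumed injective only on finite words.

## References

[1] J.-P. Allouche, N. Rampersad and J. Shallit, Periodicity, repetitions, and orbits of an automatic sequence, Theoret. Comput. Sci. 410 (2009) 2795–2803.

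[2] J.-P. Allouche and J. Shallit, Automatic Sequences: Theory, Applications, Generalizations, Cambridge University Press, Cambridge, 2003.

[3] J. Cassaigne and F. Nicolas, Factor complexity, in: Combinatorics, Automata and Number Theory, Cambridge University Press, Cambridge, 2010, pp. 163–247.

[4] J. D. Currie, N. Rampersad, K. Saari and L. Q. Zamboni, Extremal words in morphic subshifts, Discrete Math. 322 (2014) 53–60; arXiv:1301.4972.

[5] F. M. Dekking, Iteration of maps by an automaton, Discrete Math. 126 (1994) 81–86.

[6] F. Durand, A characterization of substitutive sequences using return words, Discrete Math. 179 (1998) 89–101.

[7] F. Durand, Decidability of uniform recurrence of morphic sequences, Internat. J. Found. Comput. Sci. 24 (2013) 123–146.

[8] A. Ehrenfeucht and G. Rozenberg, Elementary homomorphisms and a solution of the D0L sequence equivalence problem, Theoret. Comput. Sci. 7 (1978) 169–183.

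[9] C. Holton and L. Q. Zamboni, Directed graphs and substitutions, Theory Comput. Syst. 34 (2001) 545–564.

[10] J. Milnor and W. Thurston, On iterated maps of the interval, Lecture Notes in Mathematics, vol. 1342, Springer, Berlin, 1988, pp. 465–563.

[11] J. Ouaknine and J. Worrell, Positivity problems for low-order linear recurrence sequences, Proc. 25th ACM–SIAM Symposium on Discrete Algorithms, 2014, pp. 366–379.

[12] J.-J. Pansiot, Decidability of periodicity for infinite words, RAIRO Inform. Théor. Appl. 20 (1986) 43–46.

[13] G. Richomme and P. Séébold, A characterization of binary morphisms generating Lyndon infinite words, arXiv:2105.01327 (2021).
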